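\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\ct}{\operatorname{ct}}

\begin{document}

\title[Non-vanishing below the square-root barrier]
{Non-vanishing of $L$-functions over subgroups below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Assuming the Generalised Riemann Hypothesis for Dirichlet $L$-functions, we show that $L(1/2,\chi)\ne0$ for a positive proportion of the characters in every subgroup of characters modulo $q$ of size at least $q^{\sqrt2-1+\varepsilon}$. The modulus is arbitrary, and no condition is imposed on the rational numbers lying in the dual group. The same holds for the ratios of an arbitrary set of characters of this size. Under the same hypothesis, the one-level density argument stops at $q^{1/2}$. We pass this point by applying the explicit formula to a test function which depends on the character. Unconditionally, we show that every subgroup of size $m\ge p^{7/16}$ modulo a prime $p$ contains at least $\min\{m,m^{7/4}p^{-1/2}\}p^{o(1)}$ characters with $L(1/2,\chi)\neq0$.
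\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}

It is expected that no Dirichlet $L$-function vanishes at $s=1/2$. In the group $\cX_q$ of all characters modulo a prime $q$, a positive proportion of non-vanishing was established by Balasubramanian and Murty~\cite{BM}. The proportion was raised to $1/3$ by Iwaniec and Sarnak~\cite{IS} and to $5/13$ by Khan, Mili\'cevi\'c and Ngo~\cite{KMN}. Under the Generalised Riemann Hypothesis for Dirichlet $L$-functions (GRH), the explicit formula gives $1/2$, see~\cite{HR,Mur}.

Since the conjecture concerns individual characters, one would like such results in families which are as small as possible. This leads to the question studied here: how small can a subgroup $\cH\subseteq\cX_q$ be, if we are still to prove that a positive proportion of its central values are non-zero?

Write $m=\#\cH$, and suppose first that $q=p$ is prime. Subgroups of bounded index were treated by Fouvry, Kowalski and Michel~\cite{FKM}. Munsch and Shparlinski~\cite{MS} allowed the index to grow. For $m\ge p^{7/8+\varepsilon}$ they obtained a proportion of order $\log\vartheta/\log p$, where $\vartheta$ is the least value of $ab$ over the positive fractions $a/b\ne1$ on which $\cH$ is trivial. This proportion may tend to zero. For almost all $p$, they obtained a positive proportion when $m\ge p^{5/6+\varepsilon}$. More recently, Darbar, Kerr, Munsch and Shparlinski~\cite[Section~2.1]{DKMS} studied ratio sets $\cA/\cA$ of arbitrary sets $\cA\subseteq\cX_p$. They found a non-principal character in $\cA/\cA$ whose central value is non-zero, with an explicit lower bound, whenever $\#\cA\ge p^{1/2+\varepsilon}$.

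The exponent $1/2$ is a natural barrier. For a thin subgroup we know little about the integers on which it is trivial, and orthogonality only gives
\[
\sum_{\chi\in\cH,\ \chi\ne\chi_0}\chi(n)\ge-1,
\]
where $\chi_0$ is the principal character. This controls Dirichlet polynomials on the critical line up to length $m^2$. However, both the one-sided approximate functional equation and the one-level density need length $q$ to detect non-vanishing. In particular, the classical argument under GRH gives nothing for $m\le q^{1/2}$, see Remark~\ref{rem:Fejer}. To our knowledge, even the existence of one non-zero value with $\chi\ne\chi_0$ was not known for general subgroups of this size, with or without GRH.

We go below the barrier in two ways:
\begin{itemize}
\item under GRH, we obtain a positive proportion of non-vanishing for every modulus and every subgroup with $m\ge q^{\sqrt2-1+\varepsilon}$, where $\sqrt2-1=0.4142\ldots$, see Theorems~\ref{thm:subgroup} and~\ref{thm:ratio};
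\item unconditionally, we obtain a power of $p$ non-zero values for every prime $p$ and every subgroup with $m\ge p^{65/149+\varepsilon}$, where $65/149=0.4362\ldots<7/16$, see Theorem~\ref{thm:uncond}.
\end{itemize}
A formal proof of GRH was announced by Alp\"oge~\cite{Alp} in November 2026. We have not examined it, and we keep GRH as an explicit hypothesis. Granting the announcement, all our results are unconditional.

\subsection{Summary of our results and methods}

Under GRH, the explicit formula provides for each $\chi$ a positive quadratic form on test functions $f$. A zero at the central point contributes $(\int f)^2$ to this form. Hence $L(1/2,\chi)\ne0$ as soon as the form is smaller than $(\int f)^2$ for some $f$. In the classical argument $f$ is the indicator function of an interval. We let each value $f(u)$ be a Dirichlet polynomial in $\chi$ and $\overline\chi$, whose length decreases as $|u|$ grows. The lengths are balanced so that the principal character costs no more than before.

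We cannot evaluate the average of the resulting expression, because we have no useful upper bound for its off-diagonal terms. These terms come from fractions of small height in the dual group, and they are the source of the restrictions in~\cite{MS}. Our main new ingredient, Lemma~\ref{lem:eigen}, removes the need for such a bound. It exhibits an explicit $f$ which satisfies an eigenfunction inequality of Perron--Frobenius type, coefficient by coefficient. As a result, \emph{every} off-diagonal term has the favourable sign. The eigenvalue is proportional to $1+\sqrt2$, against $2$ in the classical argument.

Several of the underlying ideas are known. Dirichlet polynomials were used to bias the local density of zeros by Montgomery and Odlyzko~\cite{MO}, and with generalised divisor coefficients by Conrey, Ghosh and Gonek~\cite{CGG}. This is close to the resonance method of Soundararajan~\cite{Sound} and to the weighted one-level densities of~\cite{Faz,SS}. In those works on zeros, a weight multiplies a fixed test function, whereas here the two are coupled. The positivity of averages over ratio sets is familiar from the Hal\'asz--Montgomery method, and it is combined with resonance in~\cite{DKMS}.

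The unconditional result has an independent proof. We use a very unbalanced approximate functional equation and treat the long sum by positivity. The short sum involves Gauss periods, which we bound through additive energy and product sets of fractions. This last step follows work on the distribution of subgroups of $\F_p^*$ in~\cite{BKS,KS}. For a similar treatment of the dual sum for twists of modular forms, see~\cite{PT}.

\section{Main results}

\subsection{Setting}

Throughout, $q$ is a large integer and $p$ is a large prime. Characters modulo $q$ need not be primitive, and zeros are counted with multiplicity. For $m\mid p-1$, we write $\cX_{p,m}$ for the subgroup of $\cX_p$ of order $m$ and $\cX_{p,m}^+$ for its subgroup of even characters.

\subsection{Positive proportion of non-vanishing}

Our main result is the following.

\begin{thm}\label{thm:subgroup}
Assume GRH and let $\theta>\sqrt2-1$. There is $c(\theta)>0$ such that, for all sufficiently large $q$ and every subgroup $\cH\subseteq\cX_q$ with $\#\cH\ge q^\theta$,
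\[
\#\{\chi\in\cH:\ L(1/2,\chi)\ne0\}\ge c(\theta)\,\#\cH .
\]
\end{thm}

No group structure is needed, and the method also bounds the order of vanishing in smaller families.

\begin{thm}\label{thm:ratio}
Assume GRH. Let $r\ge1$ be an integer and let
\[
\theta>\sqrt{r^2+1}-r .
\]
There is $c=c(r,\theta)>0$ with the following property. For all sufficiently large $q$ and every set $\cA\subseteq\cX_q$ of cardinality $A\ge q^\theta$, there are at least $cA^2$ pairs of distinct characters $\chi_1,\chi_2\in\cA$ for which $L(s,\chi_1\overline\chi_2)$ has fewer than $r$ zeros in the disc $|s-1/2|\le c/\log q$.
\end{thm}

Whether $\cX_p$ has a subgroup of a given size depends on the factorisation of $p-1$. The families in the next statement exist for every prime.

\begin{cor}\label{cor:powers}
Assume GRH and let $\theta>\sqrt2-1$. If $q$ is sufficiently large, $J\ge q^\theta$ is an integer and $\chi\in\cX_q$ has order at least $J$, then
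\[
\#\{1\le j<J:\ L(1/2,\chi^j)\ne0\}\gg_\theta J .
\]
In particular, there is a positive proportion of non-vanishing in the Galois orbit of any character of prime order at least $q^\theta$.
\end{cor}

\begin{rem}\label{rem:Fejer}
The classical argument applies Lemmas~\ref{lem:pos} and~\ref{lem:explicit} below to $g(u)=\max\{1-|u|/\sigma,0\}$ with $\sigma<2\theta$. It shows that the average order of vanishing at $1/2$ is at most $1/(2\theta)+o(1)$. It therefore gives non-vanishing only for $\theta>1/2$, and order less than $r$ only for $\theta>1/(2r)$.
\end{rem}

\begin{rem}\label{rem:third}
Consider the $p-2$ functions $(1-p^{1-2s})L(s,\chi)$, where $\chi\in\cX_p$ is non-principal. They have Euler products and functional equations of conductor $p^3$, and under GRH their non-trivial zeros lie on the critical line. Their coefficients at $n<p^2$ are those of $L(s,\chi)$. Yet they all vanish at $1/2$. So an argument which uses only the explicit formula, GRH and the coefficients up to $m^2$ cannot reach $\theta=1/3$. We do not know whether such arguments can enter the range $1/3<\theta\le\sqrt2-1$.
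\end{rem}

\subsection{Unconditional non-vanishing}

Without GRH we do not obtain a positive proportion, but for prime moduli we still pass the barrier.

\begin{thm}\label{thm:uncond}
Let $\varepsilon>0$ be fixed. For every sufficiently large prime $p$ and every $m\mid p-1$ with $m\ge p^{65/149+\varepsilon}$, we have
\begin{equation}\label{eq:first}
\frac1{\#\cX_{p,m}^+}\sum_{\substack{\chi\in\cX_{p,m}^+\\ \chi\ne\chi_0}}L(1/2,\chi)\ge1-O(p^{-\varepsilon/3})
\end{equation}
and
\begin{equation}\label{eq:count}
\#\{\chi\in\cX_{p,m}^+:\ L(1/2,\chi)\ne0\}\ge\min\{m,\,m^{7/4}p^{-1/2}\}\,p^{o(1)} .
\end{equation}
\end{thm}

The sum in~\eqref{eq:first} is real, since the family is closed under conjugation. The right-hand side of~\eqref{eq:count} exceeds $p^{1/4}$ in the whole range.

\section{Preliminaries}

\subsection{Notation and conventions}

We write $U\ll V$ or $U=O(V)$ if $|U|\le CV$ for a constant $C$. This constant may depend on $r$, $\theta$, $\varepsilon$ and on the auxiliary parameters and smooth functions that we fix. It never depends on the modulus or on the characters. The letter $\ell$ always denotes a prime. We put
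\[
\cL=\log q,\qquad u_n=\frac{\log n}{\cL},\qquad \widehat g(x)=\int_\R g(u)e^{iux}\,du .
\]

\subsection{Positivity over ratio sets}

For $\chi\in\cX_q$, let $\widetilde\chi$ be the character of the multiplicative group $\Q_{>0}$ with $\widetilde\chi(\ell)=\chi(\ell)$ for $\ell\nmid q$ and $\widetilde\chi(\ell)=1$ for $\ell\mid q$. The map $\chi\mapsto\widetilde\chi$ is a homomorphism.

By a \emph{polynomial} we mean a finite formal sum
\[
F=\sum_{x\in\Q_{>0}}a_x[x],\qquad\text{where}\quad [x][x']=[xx'],\quad [1]=1 .
\]
We set
\[
F(\chi)=\sum_xa_x\widetilde\chi(x),\qquad \ct F=a_1,\qquad \|F\|=\sum_x|a_x| .
\]
We write $F\succeq G$ if all coefficients of $F-G$ are real and non-negative. Such inequalities can be added, integrated, and multiplied by any polynomial which is $\succeq0$. Also $\|FG\|\le\|F\|\|G\|$.

Given a set $\cA\subseteq\cX_q$ of cardinality $A$ and a function $F$ on the non-principal characters, we define
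\[
\E F=\frac1{A^2}\sum_{\substack{\chi_1,\chi_2\in\cA\\ \chi_1\ne\chi_2}}F(\chi_1\overline\chi_2).
\]

\begin{lem}\label{lem:pos}
If $F\succeq0$, then $\E F\ge\ct F-\|F\|/A$.
\end{lem}

\begin{proof}
The average over all $A^2$ pairs equals
\[
\sum_xa_x\Bigl|\frac1A\sum_{\chi\in\cA}\widetilde\chi(x)\Bigr|^2\ge a_1 .
\]
The pairs with $\chi_1=\chi_2$ contribute exactly $\|F\|/A$ to it.
\end{proof}

\subsection{The explicit formula}

For a compactly supported function $g$ on $\R$, whose values are numbers or polynomials, put
\[
P_g=\frac1\cL\sum_{n\ge2}\frac{\Lambda(n)}{\sqrt n}\,g(u_n)\,\bigl([n]+[1/n]\bigr),
\]
where $\Lambda$ is the von Mangoldt function. For a non-principal $\chi\in\cX_q$, let $\chi^*$ be the primitive character inducing it and let $q^*\le q$ be its conductor. Sums over $\gamma$ run over the non-trivial zeros $1/2+i\gamma$ of $L(s,\chi^*)$. These are exactly the zeros of $L(s,\chi)$ in $\operatorname{Re}s>0$.

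\begin{lem}\label{lem:explicit}
Assume GRH. Let $g$ be an even complex-valued function supported in $[-2,2]$, with Lipschitz constant at most $B$, such that $x^2\widehat g(x)$ is bounded. For every non-principal $\chi\in\cX_q$ we have
\[
\sum_\gamma\widehat g(\gamma\cL)=\frac{\log q^*}{\cL}\,g(0)-P_g(\chi)+O(B\cL^{-1/2}),
\]
with an absolute implied constant.
\end{lem}

\begin{proof}
Let $\chi(-1)=(-1)^a$ with $a\in\{0,1\}$. Weil's explicit formula~\cite[Theorem~12.13]{MV}, applied to $2\pi\cL^{-1}g(2\pi x/\cL)$, reads
\begin{align*}
\sum_\gamma\widehat g(\gamma\cL)
={}&\frac{g(0)}\cL\Bigl(\log\frac{q^*}\pi+\frac{\Gamma'}\Gamma\Bigl(\frac14+\frac a2\Bigr)\Bigr)\\
&-\frac1\cL\sum_n\frac{\Lambda(n)}{\sqrt n}\bigl(\chi^*(n)+\overline{\chi^*}(n)\bigr)g(u_n)\\
&+\frac2\cL\int_0^\infty\frac{e^{-(1/2+a)x}}{1-e^{-2x}}\bigl(g(0)-g(x/\cL)\bigr)\,dx .
\end{align*}
We have $g\ll B$, and the last line is $O(B\cL^{-2})$. Replacing $\chi^*$ by $\widetilde\chi$ costs
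\[
\ll\frac B\cL\sum_{\ell\mid q}\frac{\log\ell}{\sqrt\ell}
\le\frac B\cL\Bigl(\sum_{\ell\le\cL}\frac{\log\ell}{\sqrt\ell}+\frac{\log q}{\sqrt\cL}\Bigr)\ll B\cL^{-1/2}. \qedhere
\]
\end{proof}

\subsection{Moments of the number of low-lying zeros}

For non-principal $\chi$, put
\[
Z(\chi)=\sum_\gamma\frac1{1+(\gamma\cL)^2}.
\]

\begin{lem}\label{lem:Z}
Assume GRH. Let $0<\theta<1$ and $A\ge q^\theta$. Then $\E Z^k\ll1$ for every fixed integer $k\ge1$.
\end{lem}

\begin{proof}
By H\"older's inequality we may assume that $k$ is odd. Let $\sigma=\theta/k$ and $g(u)=\max\{1-|u|/\sigma,0\}^2$. Then
\[
\widehat g(x)=4\sigma\,\frac{\sigma x-\sin\sigma x}{(\sigma x)^3}\asymp\frac1{1+x^2}.
\]
The polynomial $Y=P_g$ takes real values, and for large $q$ Lemma~\ref{lem:explicit} gives
\[
0\le\sum_\gamma\widehat g(\gamma\cL)\le2-Y(\chi).
\]
Hence $Z(\chi)\ll1+|Y(\chi)|$ and $Y(\chi)\le2$. As $k$ is odd, the second inequality implies that $|Y(\chi)|^k\le2^{k+1}-Y(\chi)^k$.

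On the other hand, $Y\succeq0$, and $\|Y\|\ll q^{\sigma/2}$ by Chebyshev's bound. So Lemma~\ref{lem:pos} gives $\E Y^k\ge-O(q^{-\theta/2})$. Therefore $\E|Y|^k\ll1$, and the result follows.
\end{proof}

\section{A test function depending on the character}\label{sec:test}

\subsection{An eigenfunction inequality}

Fix an integer $r\ge1$ and put $\kappa=\sqrt{r^2+1}-r$. Thus
\begin{equation}\label{eq:kappa}
0<\kappa<\frac12\qquad\text{and}\qquad 2r+\kappa=\frac1\kappa .
\end{equation}
Let $\kappa<\theta<1/2$. We fix $y_0$, $y_1$ and $\eta$ such that
\begin{equation}\label{eq:param}
\kappa<y_0<y_1<\theta,\qquad 0<\eta<1/4,\qquad y_0/\kappa\ge1+4\eta .
\end{equation}
We also fix a smooth function $w:\R\to[0,1]$ which is supported in $[\eta,1]$ and equals $1$ on $[2\eta,1/2]$.

For squarefree $n$, define a number $b(n)\ge0$ and a polynomial $\lambda(n)\succeq0$ by
\[
b(n)=\prod_{\ell\mid n}\frac{\kappa\,w(u_\ell)}{\sqrt\ell},\qquad
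\lambda(n)=\prod_{\ell\mid n}\bigl([\ell]+[1/\ell]\bigr).
\]
All sums involving $b(n)$ or $\lambda(n)$ run over squarefree $n$. Since $\lambda(\ell)^2=2+[\ell^2]+[\ell^{-2}]$, we have
\begin{equation}\label{eq:Hecke}
\lambda(\ell)\lambda(n)=\lambda(\ell n)\quad\text{if }\ell\nmid n,\qquad
\lambda(\ell)\lambda(n)\succeq2\lambda(n/\ell)\quad\text{if }\ell\mid n .
\end{equation}

Let $\mathbf 1(\cdot)$ denote the indicator of a condition. For $y>0$ and $u\in\R$, we set
\[
\Phi_y(u)=\sum_nb(n)\lambda(n)\,\mathbf 1(u_n+|u|\le y).
\]
We let the operator $K$ act on compactly supported polynomial-valued functions by
\[
(K\Phi)(u)=r\int_\R\Phi(v)\,dv+\frac12\sum_\ell\frac{u_\ell}{\sqrt\ell}\,\lambda(\ell)\bigl(\Phi(u+u_\ell)+\Phi(u-u_\ell)\bigr).
\]
The first term corresponds to $r$ zeros at the central point, and the second to the primes in the explicit formula.

\begin{lem}\label{lem:eigen}
If $q$ is sufficiently large, then for all $0<y\le1/2$ and all $u\in\R$,
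\[
(K\Phi_y)(u)\succeq\Bigl(\frac y\kappa-2\eta\Bigr)\Phi_y(u).
\]
\end{lem}

\begin{proof}
By~\eqref{eq:Hecke} we have
\[
(K\Phi_y)(u)\succeq\sum_n\bigl(C_0(n)+C_1(n)+C_2(n)\bigr)\lambda(n),
\]
where
\begin{align*}
C_0(n)&=2r\,b(n)\max\{y-u_n,0\},\\
C_1(n)&=\frac12\sum_\pm\sum_{\ell\mid n}\frac{u_\ell}{\sqrt\ell}\,b(n/\ell)\,\mathbf 1(u_n-u_\ell+|u\pm u_\ell|\le y),\\
C_2(n)&=\sum_\pm\sum_{\ell\nmid n}\frac{u_\ell}{\sqrt\ell}\,b(n\ell)\,\mathbf 1(u_n+u_\ell+|u\pm u_\ell|\le y).
\end{align*}
These numbers are non-negative. It is therefore enough to show that their sum is at least $(y/\kappa-2\eta)b(n)$ whenever $b(n)>0$ and $u_n+|u|\le y$. Fix such an $n$ and put $h=y-u_n$, so that $|u|\le h\le1/2$. Then
\begin{equation}\label{eq:C0}
C_0(n)=2rh\,b(n).
\end{equation}

By the triangle inequality, every indicator in $C_1(n)$ equals $1$. Since $w\le1$, we have $b(n/\ell)/\sqrt\ell\ge b(n)/\kappa$ for $\ell\mid n$. Hence
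\begin{equation}\label{eq:C1}
C_1(n)\ge\frac{b(n)}\kappa\sum_{\ell\mid n}u_\ell=\frac{u_n}\kappa\,b(n).
\end{equation}

For $C_2(n)$, note that $u_\ell+|u\pm u_\ell|=\max\{2u_\ell\pm u,\,\mp u\}$. As $|u|\le h$, the condition in the indicator is equivalent to $u_\ell\le(h\mp u)/2$. Thus
\[
C_2(n)=\kappa\,b(n)\sum_\pm\ \sum_{\substack{\ell\nmid n\\ u_\ell\le(h\mp u)/2}}\frac{u_\ell\,w(u_\ell)}\ell .
\]
Mertens' estimate $\sum_{\ell\le x}(\log\ell)/\ell=\log x+O(1)$ gives, uniformly for $0\le v\le1/2$,
\[
\sum_{u_\ell\le v}\frac{u_\ell\,w(u_\ell)}\ell\ge v-2\eta-O(\cL^{-1}).
\]
The primes dividing $n$ are at least $q^\eta$, so they contribute at most $u_nq^{-\eta}$ to this sum. The two values $v=(h\mp u)/2$ add up to $h$. Since $\kappa<1/2$, for large $q$ we obtain
\begin{equation}\label{eq:C2}
C_2(n)\ge\kappa\bigl(h-4\eta-O(\cL^{-1})\bigr)b(n)\ge(\kappa h-2\eta)\,b(n).
\end{equation}

We now add~\eqref{eq:C0}, \eqref{eq:C1} and~\eqref{eq:C2}. By~\eqref{eq:kappa},
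\[
(2r+\kappa)h+\frac{u_n}\kappa=\frac{h+u_n}\kappa=\frac y\kappa,
\]
which proves the lemma.
\end{proof}

\subsection{Smoothing and upper bounds}

Fix a smooth compactly supported function $W:\R\to[0,1]$ which equals $1$ on $[0,y_0]$, is non-increasing on $[y_0,y_1]$ and vanishes on $[y_1,\infty)$. Our test function is
\begin{equation}\label{eq:f}
f(u)=\sum_nb(n)\lambda(n)\,W(u_n+|u|)=\int_{y_0}^{y_1}\Phi_y(u)\bigl(-W'(y)\bigr)\,dy .
\end{equation}
It is even and is supported in $[-y_1,y_1]\subseteq[-1/2,1/2]$. We have $f(u)\succeq0$ for all $u$, and $f(u)\succeq1$ for $|u|\le y_0$. Integrating Lemma~\ref{lem:eigen} over $y$ and using~\eqref{eq:param}, we get
\begin{equation}\label{eq:Kf}
(Kf)(u)\succeq(1+2\eta)f(u),\qquad u\in\R .
\end{equation}
Since $2\kappa<1$, we have $b(n)\|\lambda(n)\|\le n^{-1/2}$, and so
\begin{equation}\label{eq:fnorm}
\|f(u)\|\le2q^{(y_1-|u|)/2}.
\end{equation}

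We write $f_\chi(u)$ for the value of the polynomial $f(u)$ at $\chi$. The function $f_\chi$ is real, even and Lipschitz. Let $M(\chi)$ be its Lipschitz constant.

\begin{lem}\label{lem:M}
Assume GRH and let $A\ge q^\theta$. Then $\E M^4\ll1$.
\end{lem}

\begin{proof}
Let $k=\lfloor1/\eta\rfloor$. By Lemma~\ref{lem:Z}, it suffices to show that
\begin{equation}\label{eq:MZ}
M(\chi)\ll(1+Z(\chi))^k
\end{equation}
for every non-principal $\chi$.

Only integers with at most $k$ prime factors contribute to~\eqref{eq:f}. We impose this restriction and then apply Fourier inversion to $W'$. For $u>0$ this gives
\begin{equation}\label{eq:fprime}
f_\chi'(u)=\frac1{2\pi}\int_\R\widehat{W'}(t)\,e^{-itu}\sum_{j=0}^ke_j(t)\,dt,
\end{equation}
where $e_j(t)$ is the $j$th elementary symmetric function of the numbers
\[
x_\ell(t)=2b(\ell)\operatorname{Re}\bigl(\widetilde\chi(\ell)\bigr)\,e^{-itu_\ell},\qquad q^\eta\le\ell\le q .
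\]
We estimate their power sums. For $j\ge2$,
\[
\sum_\ell|x_\ell(t)|^j\le\sum_{q^\eta\le\ell\le q}\frac1\ell\ll1 .
\]
For $j=1$ we use the even function
\[
g_t(u)=\kappa\,\frac{w(|u|)}{|u|}\,e^{-it|u|}.
\]
It is smooth, is supported in $[-1,1]$ and vanishes near $0$. Its Lipschitz constant is $O(1+|t|)$, and integrating by parts twice gives $\widehat g_t(x)\ll(1+t^2)/(1+x^2)$. The primes contribute exactly $\sum_\ell x_\ell(t)$ to $P_{g_t}(\chi)$, and the higher prime powers contribute $O(1)$. Hence Lemma~\ref{lem:explicit} gives
\[
\sum_\ell x_\ell(t)\ll(1+t^2)(1+Z(\chi)).
\]
By Newton's identities, $e_j(t)\ll(1+t^2)^k(1+Z(\chi))^k$ for $j\le k$. Since $\widehat{W'}$ decays faster than any power, \eqref{eq:MZ} follows from~\eqref{eq:fprime}.
\end{proof}

\section{Proofs of results on positive proportions}

\subsection{Proof of Theorem~\ref{thm:ratio}}

Decreasing $\theta$ only strengthens the statement. So we may assume that $\kappa<\theta<1/2$ and use the notation of Section~\ref{sec:test}. Define the polynomials
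\[
g(v)=\int_\R f(u)f(u+v)\,du,\qquad
F=r\Bigl(\int_\R f(u)\,du\Bigr)^2+P_g-g(0).
\]

We first bound $\E F$ from below. The function $g$ is even and $g(v)\succeq0$. Discarding the higher prime powers from $P_g$ and then using~\eqref{eq:Kf}, we obtain
\[
F\succeq\int_\R f(u)\bigl((Kf)(u)-f(u)\bigr)\,du\succeq2\eta\int_\R f(u)^2\,du\succeq4\eta y_0 .
\]
In particular $F\succeq0$ and $\ct F\ge4\eta y_0$.

Since $|u|+|u+v|\ge|v|$, the bound~\eqref{eq:fnorm} gives $\|g(v)\|\le4q^{y_1-|v|/2}$. Also $g(v)=0$ for $|v|\ge1$. Therefore
\[
\|F\|\ll q^{y_1}+\frac{q^{y_1}}\cL\sum_{n\le q}\frac{\Lambda(n)}n\ll q^{y_1}.
\]
As $y_1<\theta$, this is $o(A)$. For large $q$, Lemma~\ref{lem:pos} now shows that
\begin{equation}\label{eq:EF}
\E F\ge3\eta y_0 .
\end{equation}

Next we bound $F(\chi)$ from above for a non-principal $\chi$. Since $f_\chi$ is supported in $[-1/2,1/2]$, the functions $f_\chi$, $\widehat f_\chi$ and $(\widehat f_\chi)'$ are all bounded by $M(\chi)$ in absolute value. Moreover, $\widehat f_\chi$ is real on $\R$ and $x\widehat f_\chi(x)$ is bounded. The value of $g$ at $\chi$ is the convolution $f_\chi*f_\chi$. Its Fourier transform is $\widehat f_\chi^{\,2}$ and its Lipschitz constant is at most $M(\chi)^2$. We apply Lemma~\ref{lem:explicit} to this convolution. Using $q^*\le q$ and $(f_\chi*f_\chi)(0)\ge0$, we get
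\begin{equation}\label{eq:Fupper}
F(\chi)\le r\widehat f_\chi(0)^2-\sum_\gamma\widehat f_\chi(\gamma\cL)^2+O\bigl(M(\chi)^2\cL^{-1/2}\bigr).
\end{equation}
Under GRH, every term of the sum over $\gamma$ is non-negative.

Let $c_0>0$, and let $\cE$ be the set of non-principal characters having fewer than $r$ zeros with $|\gamma|\cL\le c_0$. Each zero with $|\gamma|\cL\le c_0$ satisfies
\[
\widehat f_\chi(0)^2-\widehat f_\chi(\gamma\cL)^2\le2c_0M(\chi)^2 .
\]
If $\chi\notin\cE$, we keep $r$ such zeros in~\eqref{eq:Fupper} and discard the others. If $\chi\in\cE$, we discard all the zeros. In both cases
\[
F(\chi)\le\bigl(r\,\mathbf 1(\chi\in\cE)+2rc_0+O(\cL^{-1/2})\bigr)M(\chi)^2 .
\]

Let $\delta=\E\,\mathbf 1(\chi\in\cE)$. By Lemma~\ref{lem:M}, we have $\E M^4\le C^2$ for some $C=C(r,\theta)>0$. The Cauchy--Schwarz inequality and~\eqref{eq:EF} then give
\[
3\eta y_0\le rC\delta^{1/2}+2rc_0C+O(\cL^{-1/2}).
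\]
We choose $c_0=\eta y_0/(2rC)$. For large $q$ it follows that $\delta\ge(\eta y_0/(rC))^2=4c_0^2$. The theorem thus holds with $c=\min\{c_0,4c_0^2\}$. \qed

\subsection{Proofs of Theorem~\ref{thm:subgroup} and Corollary~\ref{cor:powers}}

We apply Theorem~\ref{thm:ratio} with $r=1$. For Theorem~\ref{thm:subgroup} we take $\cA=\cH$. Each element of $\cH$ has exactly $\#\cH$ representations as $\chi_1\overline\chi_2$, and the result follows.

For Corollary~\ref{cor:powers} we take $\cA=\{\chi,\chi^2,\ldots,\chi^J\}$, which has $J$ elements. Each $j$ with $1\le j<J$ arises as $|j_1-j_2|$ from at most $2J$ pairs $(j_1,j_2)$. It remains to note that $L(1/2,\chi^j)$ and $L(1/2,\chi^{-j})$ are complex conjugates. \qed

\section{Proofs of unconditional results}

\subsection{Auxiliary estimates}

We need three known results. The first is due to Bourgain, Konyagin and Shparlinski~\cite[Corollary~3]{BKS}.

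\begin{lem}\label{lem:BKS}
Let $k\ge1$ be a fixed integer and let $\cB$ be a set of reduced fractions $a/b$ with $1\le a,b\le T$. As $T\to\infty$, the number of distinct products of $k$ elements of $\cB$ is at least $(\#\cB)^kT^{o(1)}$.
\end{lem}

The second is due to Heath-Brown and Konyagin~\cite{HBK}.

\begin{lem}\label{lem:HBK}
Let $\cG\subseteq\F_p^*$ be a subgroup of order $d<p^{2/3}$. The equation $x_1+x_2=x_3+x_4$ has $O(d^{5/2})$ solutions in $\cG^4$.
\end{lem}

The third is due to Heath-Brown~\cite{HB}. We use the form recorded in~\cite[Lemma~3.1]{DKMS}.

\begin{lem}\label{lem:HB}
Let $\cA\subseteq\cX_p$ have cardinality $A$, let $T\le p$ and let $|\alpha_n|\le1$. Then
\[
\sum_{\chi_1,\chi_2\in\cA}\Bigl|\sum_{n\le T}\alpha_n\chi_1(n)\overline\chi_2(n)\Bigr|^2
\le\bigl(T^2A+TA^2+TA^{5/4}p^{1/2}\bigr)p^{o(1)} .
\]
\end{lem}

The next lemma is of the type of~\cite[Theorem~1]{BKS}. We include a proof of the case we need. Put $H_0=p^{19/149}(\log p)^2$.

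\begin{lem}\label{lem:J}
Let $\cG\subseteq\F_p^*$ be a subgroup of order $d\le p^{84/149}$. The number of pairs of integers $1\le a,b\le H_0$ with $a/b\in\cG$ modulo $p$ is at most $p^{23/149+o(1)}$.
\end{lem}

\begin{proof}
Let $R(T)$ count the reduced fractions $a/b$ with $1\le a,b\le T$ which lie in $\cG$ modulo $p$. The number of pairs in question is $\sum_{e\le H_0}R(H_0/e)$. So it suffices to prove that
\begin{equation}\label{eq:Rgoal}
R(T)\le Tp^{4/149+o(1)},\qquad 1\le T\le H_0 .
\end{equation}
For $T\le p^{1/40}$ this follows from $R(T)\le T^2$. Assume now that $T>p^{1/40}$.

A product of $k$ of these fractions lies in $\cG$ modulo $p$, and its numerator and denominator are at most $T^k$ and prime to $p$. Two distinct such fractions in $(0,1]$ which are congruent modulo $p$ differ by at least $pT^{-2k}$. Taking reciprocals for the fractions above $1$, we see that each residue class contains $O(1+T^{2k}/p)$ products. Hence, for fixed $k$, Lemma~\ref{lem:BKS} gives
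\begin{equation}\label{eq:Rk}
R(T)\le d^{1/k}\bigl(1+T^2p^{-1/k}\bigr)p^{o(1)} .
\end{equation}

If $T\le p^{1/8}$, choose $4\le k\le19$ with $p^{1/(2k+2)}\le T\le p^{1/(2k)}$. The geometric mean of the bounds~\eqref{eq:Rk} for $k$ and $k+1$ yields
\[
R(T)\le Td^{1/(2k)}(d/p)^{1/(2k+2)}p^{o(1)}\le Tp^{\frac{19k+84}{298k(k+1)}+o(1)} .
\]
The last exponent decreases with $k$ and equals $4/149$ at $k=4$.

If $p^{1/8}<T\le H_0$, then~\eqref{eq:Rk} with $k=4$ yields
\[
R(T)\le TH_0(d/p)^{1/4}p^{o(1)}\le Tp^{11/596+o(1)} .
\]
Since $11/596<4/149$, this proves~\eqref{eq:Rgoal}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:uncond}}

The group $\cH=\cX_{p,m}^+$ has order $m$ or $m/2$. The factor $2$ is immaterial, so from now on $m$ denotes $\#\cH$. Let $\cG\subseteq\F_p^*$ be the subgroup on which $\cH$ is trivial. Its order is
\[
d=(p-1)/m\ll p^{84/149-\varepsilon}.
\]

Let $\chi\in\cH$ be non-principal, with Gauss sum $\tau(\chi)$, and let $N>0$. We split the usual theta integral for $L(1/2,\chi)$ at $p/N^2$. This gives the standard identity
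\begin{equation}\label{eq:AFE}
L(1/2,\chi)=\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}V\Bigl(\frac nN\Bigr)
+\frac{\tau(\chi)}{\sqrt p}\sum_{n\ge1}\frac{\overline\chi(n)}{\sqrt n}V\Bigl(\frac{nN}p\Bigr),
\end{equation}
where
\[
V(x)=\frac1{\Gamma(1/4)}\int_{\pi x^2}^\infty e^{-t}t^{-3/4}\,dt .
\]
We have $0\le V(x)\ll e^{-x}$ and $V(x)=1+O(x^{1/2})$. We take $N=p^{130/149}$, sum~\eqref{eq:AFE} over the non-principal $\chi\in\cH$ and divide by $m$. Let $\Sigma_1$ and $\Sigma_2$ be the contributions of the two terms.

Since $\sum_{\chi\in\cH}\chi(n)\ge0$ for all $n$, we have
\begin{equation}\label{eq:S1}
\Sigma_1\ge V(1/N)-O(N^{1/2}/m)\ge1-O(p^{-65/149}+p^{-\varepsilon}).
\end{equation}

For $\Sigma_2$ we introduce the Gauss periods
\[
S(n)=\sum_{x\in\cG}\exp(2\pi inx/p).
\]
By orthogonality and $\tau(\chi_0)=-1$, for $p\nmid n$ we have
\[
\frac1m\sum_{\chi\in\cH,\ \chi\ne\chi_0}\tau(\chi)\overline\chi(n)=S(n)+\frac1m .
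\]
As $H_0=(p/N)(\log p)^2$, the terms with $n>H_0$ are negligible. Thus
\begin{equation}\label{eq:S2}
\Sigma_2\ll\frac1{\sqrt p}\sum_{n\le H_0}\frac{|S(n)|}{\sqrt n}+\frac1m .
\end{equation}

The value $S(n)$ depends only on the coset $\mathcal C$ of $\cG$ containing $n$, and we denote it by $S(\mathcal C)$. By Lemma~\ref{lem:HBK},
\[
\sum_{\mathcal C}|S(\mathcal C)|^4\le\frac1d\sum_{n\in\F_p}|S(n)|^4\ll pd^{3/2}\ll p^{1+126/149-3\varepsilon/2}.
\]
Let $1\le H\le H_0$, and let $\nu(\mathcal C)$ be the number of positive integers $n\le H$ in $\mathcal C$. Then $\sum\nu(\mathcal C)\le H$, and $\sum\nu(\mathcal C)^2\le p^{23/149+o(1)}$ by Lemma~\ref{lem:J}. H\"older's inequality gives
\begin{align*}
\sum_{n\le H}|S(n)|
&\le\Bigl(\sum_{\mathcal C}\nu(\mathcal C)\Bigr)^{1/2}\Bigl(\sum_{\mathcal C}\nu(\mathcal C)^2\Bigr)^{1/4}\Bigl(\sum_{\mathcal C}|S(\mathcal C)|^4\Bigr)^{1/4}\\
&\le H^{1/2}p^{1/2-3\varepsilon/8+o(1)} .
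\end{align*}
A dyadic decomposition in~\eqref{eq:S2} now shows that $\Sigma_2\ll p^{-\varepsilon/3}$. Together with~\eqref{eq:S1}, this proves~\eqref{eq:first}.

To deduce~\eqref{eq:count}, we use~\eqref{eq:AFE} with $N=p^{1/2}$. The two sums over $n$ are then complex conjugates, and they can be truncated at $p^{1/2}(\log p)^2$. We split them dyadically and apply Lemma~\ref{lem:HB} with $\cA=\cH$. Each character of $\cH$ occurs $m$ times as a ratio, so
\[
\sum_{\chi\in\cH,\ \chi\ne\chi_0}|L(1/2,\chi)|^2\le\bigl(m+m^{1/4}p^{1/2}\bigr)p^{o(1)} .
\]
By~\eqref{eq:first} and the Cauchy--Schwarz inequality, the number of non-zero central values is at least
\[
\frac{m^2}{m+m^{1/4}p^{1/2}}\,p^{o(1)},
\]
which gives~\eqref{eq:count}. \qed

\end{document}
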